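# Two forms of different degrees: a short proof via the radical of the denominator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F,G$ be integral forms in $n$ variables, of degrees $2\le d<D$, whose singular loci have dimension at most $B$. Yeon proved the Hardy–Littlewood asymptotic formula for the system $F=G=0$ when $D\ge 5d$ and $n-B>3(D-1)2^{D-1}+(d-1)2^d$. We give a short proof of a stronger theorem: $n-B\ge (D+d-1)2^D$ suffices, for all $2\le d<D$. The only exponential sum estimate we quote is Birch's inequality of 1962. The new observation is that the denominator produced by that inequality has a small radical.

## 1. Introduction

Let $F,G\in\mathbb Z[x_1,\dots,x_n]$ be nonzero forms of degrees $d$ and $D$, with $2\le d<D$. For a form $E$ put
$$B_E=\dim\{x\in\mathbb C^n:\nabla E(x)=0\},$$
and let $B=\max(B_F,B_G)$. Write $e(t)=e^{2\pi it}$, and let $|x|$ be the maximum norm. Define
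$$N(P)=\#\{x\in\mathbb Z^n:\ |x|\le P,\ F(x)=G(x)=0\}.$$
The local densities are
$$\sigma_\infty=\int_{\mathbb R^2}J(\gamma)\,d\gamma,\qquad J(\gamma)=\int_{[-1,1]^n}e\big(\gamma_1F(x)+\gamma_2G(x)\big)\,dx,$$
$$\sigma_p=\lim_{l\to\infty}p^{-(n-2)l}\,\#\{x\bmod p^l:\ F(x)\equiv G(x)\equiv0 \bmod p^l\}.$$
The expected asymptotic formula is
$$N(P)=\sigma_\infty\Big(\prod_p\sigma_p\Big)P^{n-d-D}+O(P^{n-d-D-\delta})\quad\text{for some }\delta>0.\tag{1}$$

### Previous results

Birch [1] treated systems of forms of equal degree, and Schmidt [8] treated unequal degrees. Browning and Heath-Brown [5] proved (1) when
$$n-B>(d+2)(D-1)2^{D-1}+d2^{d-1}.$$
For smooth intersections of a quadric and a cubic, Browning, Dietmann and Heath-Brown [3] reached $n\ge29$.

The best general result known to us is due to Yeon. His main theorem [10, Theorem 1.1] gives (1), with the usual criteria for positivity of the densities, when
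$$D\ge5d\qquad\text{and}\qquad n-B>3(D-1)2^{D-1}+(d-1)2^d .$$
We know of no other proof of that theorem.

There are further results when $G$ is diagonal or block-diagonal [2, 9]. For a single form of degree $D$, Diao and Wurzinger [6] recently proved the smooth Hasse principle when $n-B\ge 2^{D+1}-3$. We use none of these theorems.

### What is new

Call a common zero of $F$ and $G$ *nonsingular* if $\nabla F$ and $\nabla G$ are linearly independent there.

**Theorem 1.** *Let $2\le d<D$, and suppose that*
$$\kappa:=\frac{(2D+d-2)2^{D-1}}{n-B_G}+\frac{(d-1)2^d}{n-B_F}<1\tag{2}$$
*and*
$$n-B_G>\Big(1+\frac dD\Big)(D-1)2^D.\tag{3}$$
*Then the integral $\sigma_\infty$ and the product $\prod_p\sigma_p$ converge absolutely, and (1) holds. If there is a nonsingular real zero, then $\sigma_\infty>0$. If there is a nonsingular zero over every $\mathbb Q_p$, then $\prod_p\sigma_p>0$.*

**Corollary 2.** *These conclusions hold in each of the following cases:*

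*(a) $D\ge2d$ and $n-B>3(D-1)2^{D-1}+(d-1)2^d$;*

*(b) $n-B\ge(D+d-1)2^D$.*

*Proof.* For (a), use $2D+d-2\le3(D-1)$ and $1+d/D\le3/2$. For (b), the two numerators in (2) have sum at most $(2D+2d-3)2^{D-1}$, and $(1+d/D)(D-1)<D+d-1$. ∎

Part (a) contains Yeon's main theorem, and part (b) needs fewer variables throughout his range. For example, when $(d,D)=(2,10)$, the quantity $n-B$ must exceed $18436$ in [5], $13828$ in [10], and $11059$ in Theorem 1. When $(d,D)=(2,3)$, Theorem 1 applies for $n-B\ge29$. Section 5 checks that Theorem 1 also contains Yeon's more general criterion [10, Theorem 5.1].

### The idea

Let $\mathbb T=\mathbb R/\mathbb Z$. Then
$$N(P)=\int_{\mathbb T^2}S(\alpha,\beta)\,d\alpha\,d\beta,\qquad S(\alpha,\beta)=\sum_{|x|\le P}e\big(\alpha F(x)+\beta G(x)\big).$$
If $S$ is large, Birch's method shows that $\beta$ is close to a fraction $a/q$ with $q\ll H^{D-1}$, where $H$ is determined by the size of $S$. To learn about $\alpha$ one must then remove $\beta G$ from the phase. The method of [5] does this only when $q<P$.

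Yeon handles larger $q$ by a new differencing process for mean values, together with an auxiliary circle-method count for a multilinear system. He joins these to the $q$-analogue of van der Corput's method by a pruning argument in several stages.

None of these steps is needed. Birch takes $q$ from *one* nonzero value of certain multilinear forms. In the relevant range, $q$ divides *all* the values that occur in his argument. This forces $\operatorname{rad}(q)\le H$, where $\operatorname{rad}(q)$ is the product of the primes dividing $q$.

Such denominators are rare, and each divides $m^d$ for some $m$ with $m^d\le qH^{d-1}$. On short progressions modulo $m$, the phase $\beta G$ behaves like a polynomial of degree less than $d$. So Birch's inequality applies a second time, now to $F$.

Several supporting devices are familiar. Passing to progressions is in the spirit of Schmidt [8]. Lowering the degree of a phase in this way is standard for powerful moduli, following Postnikov, Gallagher and Iwaniec (see [7]). Counts like Lemma 3 appear in [4]. Integrating over level sets, and deducing convergence of the singular series from the minor arc bound, are as in [6, §4].

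**Conventions.** We write $\|t\|$ for the distance from $t$ to $\mathbb Z$. Boxes have sides parallel to the axes, and sums over boxes run over their integer points. Implied constants, and the meaning of "$P$ is large", depend only on the forms and on $\varepsilon$.

## 2. Birch's denominator has a small radical

In this section $E\in\mathbb Z[x_1,\dots,x_n]$ is a nonzero form of degree $k\ge2$. Put $g=n-B_E$ and $\nu=(k-1)n$. For $h=(h_1,\dots,h_{k-1})\in\mathbb Z^\nu$ define the integral multilinear forms
$$\Psi_j(h)=(h_1\cdot\nabla)\cdots(h_{k-1}\cdot\nabla)\frac{\partial E}{\partial x_j}\qquad(1\le j\le n).$$
Fix $C\ge1$ such that $|\Psi_j(h)|\le C|h|^{k-1}$ for all $j$ and $h$.

**Birch's inequality.** *Let $\xi\in\mathbb R$, and let $f$ be a real polynomial with $\deg(f-\xi E)<k$. Let $1\le H\le Y$, and let $\mathcal B\subseteq[-Y,Y]^n$ be a box. Then, uniformly in $\xi$, $f$ and $\mathcal B$,*
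$$\Big|Y^{-n}\sum_{x\in\mathcal B}e(f(x))\Big|^{2^{k-1}}\ll(\log 2Y)^n\,H^{-\nu}\,\#\mathcal H,\tag{4}$$
*where*
$$\mathcal H=\big\{h\in\mathbb Z^\nu:\ |h|\le H,\ \ \|\xi\Psi_j(h)\|\le H^{k-1}Y^{-k}\ \ (1\le j\le n)\big\}.$$

This is [1, Lemmas 2.1–2.4]. For a statement with arbitrary real lower-order terms, see [5, Lemma 4.1] with zero perturbing polynomial, $q=\varphi=1$ and $K=Y/H$. In the classical proof, $k-1$ Weyl differencings remove the lower-order terms and give the case $H=Y$. Davenport's shrinking lemma, applied once to each $h_i$, then gives the general case.

Birch bounds the number of integer zeros of $\Psi=(\Psi_1,\dots,\Psi_n)$. Essentially the same bound holds for zeros modulo a squarefree number, as soon as that number is at least $H$.

**Lemma 3.** *If $r$ is squarefree and $r\ge H\ge1$, then for every $\varepsilon>0$,*
$$\#\{h\in\mathbb Z^\nu:\ |h|\le H,\ \Psi(h)\equiv0\bmod r\}\ll r^\varepsilon H^{\nu-g}.$$

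*Proof.* We have $\Psi(x,\dots,x)=(k-1)!\,\nabla E(x)$. So the cone $V=\{\Psi=0\}\subseteq\mathbb C^\nu$ meets the diagonal, a subspace of dimension $n$, in a set of dimension $B_E$. Every component of $V$ contains $0$, so the affine dimension theorem gives $\dim V\le\nu-g$.

By Noether normalization there are linearly independent integral linear forms $z_1,\dots,z_\nu$ in $h$ such that $\mathbb Q[h]/(\Psi_1,\dots,\Psi_n)$ is integral over $\mathbb Q[z']$, where $z'=(z_1,\dots,z_{\nu-g})$. Let $z''$ consist of the other $g$ coordinates. Modulo the ideal $(\Psi_1,\dots,\Psi_n)$, each coordinate of $z''$ satisfies a monic equation over $\mathbb Q[z']$.

These finitely many polynomial identities can be reduced modulo all but finitely many primes $p$. Hence, once $z'$ is fixed, the congruence $\Psi(h)\equiv0\bmod p$ allows at most $c$ values of $z''\bmod p$, where $c$ depends only on $E$. After enlarging $c$, this holds for the exceptional primes too.

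By the Chinese remainder theorem, $z''$ lies in one of at most $c^{\omega(r)}\ll r^\varepsilon$ classes modulo $r$, where $\omega(r)$ counts the primes dividing $r$. Since $|z''|\ll H\le r$, each class contributes $O(1)$ values. Finally, there are $O(H^{\nu-g})$ choices for $z'$, and $(z',z'')$ determines $h$. ∎

**Lemma 4.** *Let $\varepsilon>0$, let $P$ be large, and let $1\le H\le Y\le P$. Put $Q=CH^{k-1}$. With $\xi,f,\mathcal B$ as in (4), suppose that*
$$\Big|\sum_{x\in\mathcal B}e(f(x))\Big|\ge P^\varepsilon\,Y^nH^{-g/2^{k-1}}.$$
*Then there are coprime integers $a,q$ with*
$$1\le q\le Q,\qquad|q\xi-a|\le QY^{-k}.$$
*If moreover $2Q^2<Y^k$, then $\operatorname{rad}(q)\le H$.*

*Proof.* By (4), we have $\#\mathcal H\ge P^\varepsilon H^{\nu-g}$ for large $P$. Let
$$\mathcal T=\{\Psi_j(h):\ h\in\mathcal H,\ 1\le j\le n\}.$$
Since $Q\ll P^{k-1}$, Lemma 3 with exponent $\varepsilon/(2k)$ shows that
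$$\text{no squarefree }r\in[H,2Q]\text{ divides every element of }\mathcal T.\tag{5}$$
The interval $[H,2Q]$ contains a prime, so $\mathcal T$ has a nonzero element.

Every $t\in\mathcal T$ satisfies $|t|\le Q$ and $|t\xi-b_t|\le QY^{-k}$ for some integer $b_t$. Choose a nonzero $t\in\mathcal T$ and let $a/q$ be $b_t/t$ in lowest terms. This proves the first assertion.

Now suppose $2Q^2<Y^k$. For every $t\in\mathcal T$,
$$|qb_t-at|=|t(q\xi-a)-q(t\xi-b_t)|\le2Q^2Y^{-k}<1.$$
Hence $qb_t=at$, and so $q\mid t$. Thus $\operatorname{rad}(q)$ divides every element of $\mathcal T$, and (5) gives $\operatorname{rad}(q)\le H$. ∎

Few integers have so small a radical:
$$\#\{q\le Q:\operatorname{rad}(q)\le H\}\ll HQ^\varepsilon.\tag{6}$$
Indeed, for each squarefree $r\le H$, the number of $q\le Q$ with radical $r$ is at most
$$\sum_{\operatorname{rad}(q)=r}(Q/q)^\varepsilon=Q^\varepsilon\prod_{p\mid r}(p^\varepsilon-1)^{-1}\ll Q^\varepsilon,$$
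because $p^\varepsilon-1\ge1$ for all but finitely many $p$.

## 3. The large values of $S$

From now on assume (2) and (3), and take one constant $C$ that serves for both $F$ and $G$. By (3) we may fix $\eta>0$ with
$$(d+D+\eta)\,\frac{(D-1)2^D}{n-B_G}<D.\tag{7}$$
For $W\ge1$, the major arcs $\mathfrak M(W)\subseteq\mathbb T^2$ consist of the points
$$\Big(\frac{a_1}q+\frac{\gamma_1}{P^d},\ \frac{a_2}q+\frac{\gamma_2}{P^D}\Big),\qquad 1\le q\le W,\quad\gcd(q,a_1,a_2)=1,\quad|\gamma|\le W.\tag{8}$$

**Proposition 5.** *Let $\varepsilon>0$, let $P$ be large, and let $P^{-d-D-\eta}\le\lambda\le1$. The set*
$$\Omega(\lambda)=\{(\alpha,\beta)\in\mathbb T^2:\ |S(\alpha,\beta)|\ge\lambda P^{n+\varepsilon}\}$$
*has measure $O(\lambda^{-\kappa}P^{-d-D+\varepsilon})$ and is contained in $\mathfrak M(C^2/\lambda)$.*

*Proof.* Put
$$H=\lambda^{-2^{D-1}/(n-B_G)},\qquad K=\lambda^{-2^{d-1}/(n-B_F)},$$
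$$Q=CH^{D-1},\qquad R=CK^{d-1},\qquad Y=P\,(QH^{d-1})^{-1/d}.$$
Then $H,K\ge1$ and $Y\le P$. By the definition of $\kappa$,
$$H^{2D+d-2}K^{2d-2}=\lambda^{-\kappa}.\tag{9}$$
Let $(\alpha,\beta)\in\Omega(\lambda)$.

**Step 1: approximating $\beta$.** By (7) we have $2Q^2<P^D$, and in particular $H\le P$. Apply Lemma 4 to the form $G$, with $f=\beta G+\alpha F$ and with $P$ in place of $Y$. It gives
$$\beta=\frac aq+\theta,\qquad q\le Q,\qquad|q\theta|\le QP^{-D},\qquad\operatorname{rad}(q)\le H.\tag{10}$$
Write $q=\prod p^{v_p}$ and put $m=m(q)=\prod p^{\lceil v_p/d\rceil}$. Then
$$q\mid m^d,\qquad m^d\le q\operatorname{rad}(q)^{d-1}\le qH^{d-1}.$$
It follows that $(mY/P)^d\le q/Q\le1$. Together with (10), this gives
$$mY\le P,\qquad|\theta|\,P^{D-j}(mY)^j\le1\quad(j\ge d).\tag{11}$$

**Step 2: approximating $\alpha$.** We claim that there is an integer $s$ with
$$1\le s\le R,\qquad\|sm^d\alpha\|\le RY^{-d}.\tag{12}$$
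If $Y<K$, then $Y^d\le K^{2d-2}\le R^2$, and (12) follows from Dirichlet's approximation theorem. So assume $1\le K\le Y$.

Since $mY\le P$, the integer points of $[-P,P]^n$ can be partitioned into $O((P/Y)^n)$ sets of the form
$$\{x_0+my:\ y\in\mathcal B\cap\mathbb Z^n\},$$
where $x_0\in\mathbb Z^n$, $|x_0|\le P$, and $\mathcal B\subseteq[0,Y]^n$ is a box. On one such set, expand
$$G(x_0+my)=\sum_{j=0}^Dm^jG_j(y).$$
Here $G_j$ is an integral form of degree $j$ with coefficients $O(P^{D-j})$. For $j\ge d$ we have $q\mid m^j$, so $(a/q)m^jG_j(y)$ is an integer. Therefore
$$\alpha F(x_0+my)+\beta G(x_0+my)\equiv f(y)+\phi(y/Y)\pmod 1,$$
where
$$f(y)=\alpha F(x_0+my)+\beta\sum_{j<d}m^jG_j(y),\qquad\phi(t)=\theta\sum_{j\ge d}(mY)^jG_j(t).$$

By (11), the coefficients of $\phi$ are $O(1)$. Thus the mixed partial derivatives of $e(\phi(t))$ of order at most $n$ are $O(1)$ on $[0,1]^n$. Partial summation in each variable removes the factor $e(\phi(y/Y))$ and gives
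$$\lambda P^{n+\varepsilon}\le|S(\alpha,\beta)|\ll(P/Y)^n\max_{x_0,\,\mathcal B'}\Big|\sum_{y\in\mathcal B'}e(f(y))\Big|,$$
where $\mathcal B'$ runs over boxes in $[0,Y]^n$.

For large $P$, one of the sums on the right therefore has modulus at least
$$P^{\varepsilon/2}Y^n\lambda=P^{\varepsilon/2}Y^nK^{-(n-B_F)/2^{d-1}}.$$
The polynomial $f-m^d\alpha F$ has degree less than $d$. Apply the first assertion of Lemma 4 to the form $F$, with $\xi=m^d\alpha$ and with $K,\varepsilon/2$ in place of $H,\varepsilon$. This proves (12).

**Step 3: counting.** By (6) and the bound $Q\le P^D$, there are $O(HP^\varepsilon)$ possible values of $q$. Each determines $m$, and there are at most $R$ values of $s$. For given $q$ and $s$, the conditions
$$\|q\beta\|\le QP^{-D},\qquad\|sm^d\alpha\|\le RY^{-d}$$
define a set of measure at most $4QR\,P^{-D}Y^{-d}$. Hence, by (9),
$$\operatorname{meas}\Omega(\lambda)\ll P^\varepsilon\,HQR^2P^{-D}Y^{-d}=H^dQ^2R^2P^{-d-D+\varepsilon}\ll\lambda^{-\kappa}P^{-d-D+\varepsilon}.$$

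Finally put $W_0=RQH^{d-1}$. By (9) and (2), we have $W_0\le C^2\lambda^{-\kappa}\le C^2/\lambda$. By (12) and (10), the numbers $\alpha$ and $\beta$ lie within $W_0P^{-d}$ and $W_0P^{-D}$, respectively, of fractions with the common denominator $sm^d\le W_0$. After cancelling common factors, we see that $(\alpha,\beta)\in\mathfrak M(W_0)$. ∎

## 4. Proof of Theorem 1

### Minor arcs

Let $P$ be large and put $W=P^{1/8}$. By Proposition 5, we have $|S|<(C^2/W)P^{n+\varepsilon}$ outside $\mathfrak M(W)$. Bound $\operatorname{meas}\Omega(\lambda)$ by $1$ when $\lambda<P^{-d-D-\eta}$, and by Proposition 5 otherwise. Since $\kappa<1$,
$$\int_{\mathbb T^2\setminus\mathfrak M(W)}|S|\le P^{n+\varepsilon}\int_0^{C^2/W}\operatorname{meas}\Omega(\lambda)\,d\lambda\ll P^{n-d-D+2\varepsilon}\big(P^{-\eta}+W^{\kappa-1}\big).$$
Taking $\varepsilon$ small, we obtain $\delta\in(0,1/8)$ such that
$$\int_{\mathbb T^2\setminus\mathfrak M(P^{1/8})}|S|\ll P^{n-d-D-\delta}\tag{13}$$
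for all large real $P$.

### Major arcs

For $\mathbf a=(a_1,a_2)$ put
$$A(q,\mathbf a)=q^{-n}\sum_{x\bmod q}e\Big(\frac{a_1F(x)+a_2G(x)}q\Big).$$
Sums over $\mathbf a$ will run over pairs modulo $q$ with $\gcd(q,a_1,a_2)=1$. Define
$$I(W)=\Big(\sum_{q\le W}\sum_{\mathbf a}A(q,\mathbf a)\Big)\int_{|\gamma|\le W}J(\gamma)\,d\gamma .$$
Let $I^*(W)$ be the same expression with $|A|$ and $|J|$ in place of $A$ and $J$.

Suppose $1\le W\le2P^{1/8}$. For large $P$, the boxes in (8) with distinct centres are disjoint, and their total measure is $O(W^5P^{-d-D})$. At the point (8), split $S$ into residue classes modulo $q$ and compare each resulting sum with an integral. This gives the usual approximation
$$S=P^nA(q,\mathbf a)J(\gamma)+O\big(q(1+|\gamma|)P^{n-1}\big),$$
in which the error is $O(W^2P^{n-1})$. Integrating, we find
$$P^{d+D-n}\int_{\mathfrak M(W)}S=I(W)+O(W^7/P),\tag{14}$$
$$P^{d+D-n}\int_{\mathfrak M(W)}|S|=I^*(W)+O(W^7/P).\tag{15}$$

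The quantity $I^*(W)$ does not depend on $P$. Given a large $W$, choose $P=W^8$, apply (15) at $2W$ and at $W$, and subtract. By (13),
$$0\le I^*(2W)-I^*(W)\ll W^{-8\delta}.$$
Summing dyadically shows that $I^*(\infty)$ is finite and that $I^*(\infty)-I^*(W)\ll W^{-8\delta}$.

Both factors of $I^*(W)$ are positive and nondecreasing, so both are bounded. Hence $\sigma_\infty$ and the singular series $\mathfrak S=\sum_q\sum_{\mathbf a}A(q,\mathbf a)$ converge absolutely, and
$$|\mathfrak S\sigma_\infty-I(W)|\le I^*(\infty)-I^*(W)\ll W^{-8\delta}.$$
Combining this with (13) and (14) at $W=P^{1/8}$ gives
$$N(P)=\mathfrak S\,\sigma_\infty P^{n-d-D}+O(P^{n-d-D-\delta}).$$

### Local densities

The function $A(q)=\sum_{\mathbf a}A(q,\mathbf a)$ is multiplicative by the Chinese remainder theorem. By orthogonality,
$$\sum_{j=0}^lA(p^j)=p^{-(n-2)l}\,\#\{x\bmod p^l:\ F(x)\equiv G(x)\equiv0\bmod p^l\}.$$
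Absolute convergence of $\mathfrak S$ now shows that each $\sigma_p$ exists, that $\sum_p|\sigma_p-1|<\infty$, and that $\mathfrak S=\prod_p\sigma_p$. This proves (1).

A nonsingular zero over $\mathbb Q_p$ can be scaled into $\mathbb Z_p^n$. Hensel's lemma then gives $\gg_p p^{(n-2)l}$ solutions modulo $p^l$, so $\sigma_p>0$. If this holds for every $p$, the absolutely convergent product is positive.

For the real density, put $\Lambda(t)=\max(0,1-|t|)$. The Fourier transform of $\tau^{-1}\Lambda(t/\tau)$ is $(\sin(\pi\tau\gamma)/\pi\tau\gamma)^2$, which is at most $1$ and tends to $1$ as $\tau\to0^+$. Since $J$ is integrable, Fourier inversion and dominated convergence give
$$\sigma_\infty=\lim_{\tau\to0^+}\tau^{-2}\int_{[-1,1]^n}\Lambda\big(F(x)/\tau\big)\Lambda\big(G(x)/\tau\big)\,dx.$$
A nonsingular real zero can be scaled into $(-1,1)^n$. Near it, $F$ and $G$ form part of a system of local coordinates, so the last integral is $\gg\tau^2$. Hence $\sigma_\infty>0$. This completes the proof of Theorem 1. ∎

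## 5. Comparison with Yeon's general criterion

This section is not needed for Theorem 1 or Corollary 2. Put
$$u=\frac{n-B_G}{(D-1)2^{D-1}},\qquad w=\frac{n-B_F}{2^{d-1}}.$$
Theorem 5.1 of [10] asserts (1) when $D\ge d+2$ and
$$\frac3u+\frac{2(d-1)}w<1,\qquad\frac{2+d-\mathfrak B}u+\frac dw-\frac{2\mathfrak B}{uw}<1.\tag{16}$$
Here $\mathfrak B\in(0,d]$ is an exponent for which
$$\prod_{i=d}^{D-2}\rho_i^{\,2^{-i-1}}\ll P^{-\mathfrak B+\varepsilon}.$$
The number $P^{in}\rho_i$ counts tuples $h_1,\dots,h_i\in\mathbb Z^n\cap[-2P,2P]^n$ such that the $d$-linear form attached to $F$ vanishes on every $d$ of them. We show that (16) implies (2) and (3).

The first inequality in (16) implies (2), and also $u>3$. Condition (3) says that $u>2+2d/D$, so it holds when $D\ge2d$.

Suppose $D<2d$. Given $h_1,\dots,h_{i-1}$, the vector $h_i$ must satisfy $\binom{i-1}{d-1}$ homogeneous linear equations with integer coefficients $O(P^{d-1})$. By the pigeonhole principle, a proportion $\gg P^{-d\binom{i-1}{d-1}}$ of all $h_i$ do so. Hence $\rho_i\gg P^{-d\binom id}$, and
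$$\mathfrak B\le d\sum_{i=d}^{D-2}\binom id2^{-i-1}\le\frac d2 .$$
The last step holds because the sum is the probability of more than $d$ heads in $D-1<2d$ tosses of a fair coin.

Since $2\mathfrak B/u\le d$, the second inequality in (16) gives $u>2+d-\mathfrak B\ge2+d/2$. As $D\ge4$, this implies (3).
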